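# Sharp quasi-isometry constants for holomorphic curves in moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that a holomorphic curve in $\mathcal M_h$ with peripheral monodromies of infinite order is quasi-isometrically immersed, with an additive constant obtained by compactness. We determine the order of the best constant in the Euler characteristic and systole of the base and in the fibre genus. We show that the error tends to zero in the cusps at a uniform rate. We also extend the theorem to the universal cover and decide when the immersion is a quasi-isometric embedding. The main tool is a polynomial lower bound for the systoles of the fibres.

## 1. Introduction

Let $B=\Gamma\backslash\mathbb H$ be a hyperbolic surface of genus $g$ with $n$ cusps. Put $\chi=2g-2+n$, and assume $\operatorname{sys}B\ge\epsilon$, where $0<\epsilon\le\frac12$.

Throughout, $h\ge2$ and $F:B\to\mathcal M_h$ is a non-constant holomorphic map in the orbifold sense. Thus $F$ classifies a family of curves and has an equivariant holomorphic lift $\tilde F:\mathbb H\to\mathcal T_h$.

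Let $d_{\mathcal T},d_{\mathcal M}$ be the Teichmüller distances. The *$F$-length* of a path is the Teichmüller length of its image. It defines path metrics $d_F$ on $B$ and $d_{\tilde F}$ on $\mathbb H$. For $z=x+iy$, put $\|dF\|(z)=2y\|\tilde F'(z)\|_{\mathcal T}$. Royden's theorem [Ro] gives
$$\|dF\|\le1,\qquad d_{\mathcal M}(F(p),F(q))\le d_F(p,q)\le\tfrac12d_B(p,q).$$

A *cusp region* is $U=\{y\ge\frac12\}/(z\sim z+1)$, and $y$ is the *height*. The *core* $B_0$ is the complement of the parts of the cusps of height greater than $1$. The letters $C,c$ denote positive **absolute** constants, which may change from line to line.

### Previous results

Give $B$ and $\mathbb H$ half their hyperbolic distances. Zhang [Zh, Theorem A] proved that there is $K=K(g,n,h,\epsilon)$ with the following properties.

1. $F|_U$ is a quasi-isometric embedding into $\mathcal M_h$ exactly when the monodromy around the cusp has infinite order. It is then a $(1,K)$-quasi-isometric embedding.
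2. $d_F$ is quasi-isometric to $\frac12d_B$ exactly when all peripheral monodromies have infinite order. Then $d_F\ge\frac12d_B-K$.

To my knowledge this is the best uniform result. Its constant comes from Mumford compactness and is not explicit. The proof bounds the systoles of the fibres by a length-gap argument, as in [Mc2], which gives a bound exponentially small in $h$.

For one fixed family, the behaviour at a cusp is governed by classical asymptotics [Wo3, Mc1] and by the coarse geometry of $\mathcal M_h$ [FM]. These do not by themselves give bounds uniform in $F$.

### New results

**Theorem 1 (fibres).** For every $b\in B_0$,
$$\operatorname{sys}F(b)\ge\frac{c\,\epsilon}{h^2\chi^2}.$$

For a sufficiently large absolute constant $C_*$, put
$$Q=\frac{C_*h^4\chi^2}{\epsilon},\qquad \delta(y)=Q\,\frac{1+\log 2y}{y}.$$
On $[\frac12,\infty)$ the function $\delta$ decreases from $2Q$ to $0$.

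**Theorem 2 (cusps).** Suppose the monodromy around $U$ has infinite order. If $p,q\in U$ have height at least $y\ge\frac12$, then
$$0\le\tfrac12d_B(p,q)-d_{\mathcal M}(F(p),F(q))\le\tfrac12\log(1+\delta(y)),\qquad \|dF\|(p)\ge1-\delta(y).$$
In particular, $F|_U$ is a $(1,K_0)$-quasi-isometric embedding with
$$K_0=\log\chi+\tfrac12\log(1/\epsilon)+2\log h+C.$$

**Theorem 3 (global statements).** Suppose all peripheral monodromies have infinite order; $n=0$ is allowed. Put $K_1=C(\chi\log(1/\epsilon)+\log h)$.

- (a) $d_F\ge\frac12d_B-K_1$.
- (b) On the universal cover, $d_{\tilde F}\ge(d_{\mathbb H}-1)/\lambda$, where $\log\lambda=C(\chi^2/\epsilon+\log h)$.
- (c) $F:B\to(\mathcal M_h,d_{\mathcal M})$ is a quasi-isometric embedding if and only if the stable limits at the cusps have pairwise distinct topological types. It is then a $(4,K_1)$-quasi-isometric embedding.

For closed $B$, part (a) follows from a diameter bound alone. Part (b) controls the $F$-length of paths in every homotopy class.

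**Theorem 4 (sharpness).** There is an absolute $\epsilon_0>0$ such that the following examples exist for all $h\ge2$ and $\epsilon\le\epsilon_0$. In each, $\operatorname{sys}B\ge\epsilon$ and all peripheral monodromies have infinite order.

- (a) For every $n\ge7$ there is an example of type $(0,n)$, with a cusp region $U$, such that
$$\sup_{U\times U}\big(\tfrac12d_B-d_F\big)\ge\max\big\{\log\chi+\tfrac12\log(1/\epsilon),\ \tfrac14\log h\big\}-C,$$
$$\sup_{B\times B}\big(\tfrac12d_B-d_F\big)\ge c\big(\chi\log(1/\epsilon)+\log h\big).$$
Moreover, some fibre over $B_0$ has systole at most $Ch\epsilon/\chi^2$.
- (b) For every $g\ge1$ there is an example of type $(g,8g+6)$ for which any inequality $d_{\tilde F}\ge d_{\mathbb H}/\lambda-K$ forces $\log\lambda\ge c\chi^2/\epsilon$.

Regard the best constants in Zhang's two statements as functions of $\chi\ge5$, $h$ and $\epsilon\le\epsilon_0$. They are therefore
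$$K_{\rm cusp}=\log\chi+\tfrac12\log(1/\epsilon)+O(\log h),\qquad K_{\rm global}\asymp\chi\log(1/\epsilon)+\log h.$$
For fixed $h$, Theorem 1 and the bound on $\log\lambda$ also have the optimal order. I do not determine the best coefficient of $\log h$ in $K_0$; it lies between $\frac14$ and $2$. Corollary 9 improves Zhang's second theorem, on fundamental polygons.

The method is potential theory on the cover of $B$ on which a given curve in the fibre is single-valued. There the reciprocal length of the curve is superharmonic, and it is large only on a set of controlled area.

## 2. Reciprocal lengths

A *curve* in the fibre means an isotopy class of essential simple closed curves. Put
$$u_\alpha(z)=\frac{\pi}{\ell_\alpha(\tilde F(z))},\qquad M=\max_\alpha u_\alpha=\frac\pi{\operatorname{sys}F}.$$
Each $u_\alpha$ is smooth on $\mathbb H$, and $M$ descends to $B$. Gradients, Laplacians and areas are hyperbolic.

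Lengths change by a factor at most $e^{2d_{\mathcal T}}$ [Wo1]. Hence
$$|\nabla\log u_\alpha|\le\|dF\|\le1,\qquad 2d_{\mathcal M}(F(p),F(q))\ge|\log M(p)-\log M(q)|.\tag{1}$$
By the collar lemma, at most $3h-3$ curves satisfy $u_\alpha(z)>2$ at any given $z$.

The next lemma combines Bers' inequality [Be] with McMullen's argument that $1/\ell$ is almost pluriharmonic [Mc1, §3]. Superharmonicity also follows from [Wo4]. We include the proof to show that the constant is absolute.

**Lemma 5.** There is an absolute constant $C_0>0$ such that, for every $\alpha$ and $z_0$, some harmonic function $H$ on $\mathbb H$ satisfies
$$H(z_0)=u_\alpha(z_0),\qquad u_\alpha\le H\ \text{ on }\mathbb H,\qquad H(z)\le u_\alpha(z)+C_0\ \text{ if }d_{\mathbb H}(z,z_0)\le1.$$
In particular, $\Delta u_\alpha\le0$.

*Proof.* Put $Y=\tilde F(z_0)$, $\ell=\ell_\alpha(Y)$ and $u_0=\pi/\ell$. Uniformize $Y$ so that $\alpha$ acts by $w\mapsto e^\ell w$. In the coordinate $\zeta=(\log w)/\ell$, the torus $\mathbb C^*/\langle e^\ell\rangle$ is $\mathbb C/(\mathbb Z+2iu_0\mathbb Z)$. The upper and lower half-planes become the annuli $0<\operatorname{Im}\zeta<u_0$ and $u_0<\operatorname{Im}\zeta<2u_0$.

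Given $X\in\mathcal T_h$, lift the Beltrami coefficient of a marked quasiconformal map $Y\to X$ to the first annulus, and extend it by zero to the second. Solving the Beltrami equation gives $f:\mathbb C\to\mathbb C$ with
$$f(0)=0,\qquad f(\zeta+1)=f(\zeta)+1,\qquad f(\zeta+2iu_0)=f(\zeta)+\omega.$$
Here $2\pi i/\omega$ is the complex length of $\alpha$ in the quasi-Fuchsian group uniformizing $X$ and $\bar Y$. So $\omega=\omega(X)$ is holomorphic, and $\omega(Y)=2iu_0$.

The two image annuli have moduli $\pi/\ell_\alpha(X)$ and $u_0$. By Grötzsch's inequality their sum is at most $\operatorname{Im}\omega$. Thus $H=\operatorname{Im}(\omega\circ\tilde F)-u_0$ has the first two properties.

If $d_{\mathcal T}(X,Y)\le\frac12$, we may take $f$ to be $e$-quasiconformal. The maps $\zeta\mapsto f(\zeta_0+\zeta)-f(\zeta_0)$ fix $0,1,\infty$, so they lie in a fixed compact family. Hence $\operatorname{Im}f$ oscillates by at most $C$ on each horizontal line. Comparing with straight cylinders, the two moduli are at least $\operatorname{Im}f(iu_0)-2C$ and $\operatorname{Im}\omega-\operatorname{Im}f(iu_0)-2C$. Adding these gives the third property. ∎

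## 3. The systole of the fibres

Let $\iota=\min(\operatorname{inj}_B,1)$, a $1$-Lipschitz function. Let $B_1$ be the complement of the parts of the cusps of height greater than $2$. Then
$$W:=\int_{B_1}\iota^{-2}\,dA\le\frac{C\chi}{\epsilon},\qquad \operatorname{diam}B_0\le C\chi\log(1/\epsilon).\tag{2}$$

Indeed, by the thick–thin decomposition [Bu, Ch. 4], there are at most $2\chi$ primitive closed geodesics of length $\ell\le1$. In the collar of one of them, $dA=\ell\cosh s\,ds\,dt$ with $t\in\mathbb R/\mathbb Z$, and $\iota\ge c\ell\cosh s$. So the collar contributes at most $C/\ell$ to $W$. Its diameter is at most $2\log(1/\ell)+C$. On the rest of $B_1$ we have $\iota\ge c$. That part has area at most $2\pi\chi$ and is covered by $C\chi$ unit balls. Since $B_0$ is connected, (2) follows.

Let $\hat B\to B$ be a connected covering, and pull $\iota$ back to $\hat B$. A *small disc* is a closed Jordan domain contained in one of the embedded balls $D(x,\iota(x)/2)$. It has diameter at most $1$.

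**Lemma 6 (length–area).** Let $a<b$. Let $v:\hat B\to[-\infty,\infty)$ be continuous, and smooth on $\Omega=\{a<v<b\}$. Suppose that $\Omega$ meets each fibre of the covering in at most $k$ points.

Let $p,q$ lie over $B_0$, with $v(p)\ge b$ and $v(q)\le a$. Suppose that neither point lies in a small disc on whose boundary $v$ is a constant in $(a,b)$. Then
$$(b-a)^2\le9kW\int_\Omega|\nabla v|^2\,dA.$$

*Proof.* Since $B_0$ is a deformation retract of $B$, its preimage is connected. Join $p$ to $q$ by a smooth path over $B_0$.

For almost every $t\in(a,b)$, the set $\{v=t\}$ is a properly embedded $1$-manifold transverse to this path. The path crosses it an odd number of times, so it crosses some component $S$ an odd number of times. Let $x\in S$ be a crossing point.

If $S\subset D(x,\iota(x)/2)$, then $S$ is a circle bounding a small disc that contains $p$ or $q$. This is excluded. So $S$ has length at least $\iota(x)/2$ inside that ball. The ball lies in the preimage $\hat B_1$ of $B_1$, and $\iota\le\frac32\iota(x)$ on it. Therefore
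$$\int_{\{v=t\}\cap\hat B_1}\iota^{-1}ds\ge\tfrac13.$$
The coarea formula and Cauchy–Schwarz give
$$\frac{b-a}3\le\int_{\Omega\cap\hat B_1}\frac{|\nabla v|}{\iota}\,dA\le(kW)^{1/2}\Big(\int_\Omega|\nabla v|^2dA\Big)^{1/2}.\qquad∎$$

Below, $\eta_R$ denotes compactly supported Lipschitz cutoffs with $0\le\eta_R\uparrow1$ and $|\nabla\eta_R|\le1/R$. They exist by completeness.

**Proof of Theorem 1.** Fix a curve $\alpha$. Let $\Gamma_\alpha\le\Gamma$ be its stabilizer under the monodromy, and put $\hat B=\Gamma_\alpha\backslash\mathbb H$. The function $u=u_\alpha$ descends to $\hat B$.

The monodromy of a non-constant holomorphic family over a surface of finite type preserves no multicurve [Sh, Theorem 1]. Hence $\hat B\to B$ has infinite degree.

The points of a fibre of $\hat B\to B$ correspond to the distinct curves $\beta$ in the orbit of $\alpha$, and the values of $u$ there are the numbers $u_\beta(z)$. So $\{u>2\}$ meets each fibre in at most $k=3h-3$ points. Its area is at most $A=2\pi\chi k$.

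Let $p$ lie over $B_0$, and suppose $T=u(p)>100$. Let $\psi$ be the tent function that vanishes outside $[2,T]$, equals $1$ at $3$, and is linear on $[2,3]$ and $[3,T]$. Superharmonicity gives
$$\int\nabla(\eta_R\psi(u))\cdot\nabla u\,dA\ge0.$$
Since $|\nabla u|\le u$, the term containing $\nabla\eta_R$ is at most $AT/R$ in absolute value. Letting $R\to\infty$ gives
$$\frac1{T-3}\int_{\{3<u<T\}}|\nabla u|^2\,dA\le\int_{\{2<u<3\}}|\nabla u|^2\,dA\le9A.\tag{3}$$

The fibre through $p$ is infinite, so it contains a point $q$ with $u(q)\le2$. On a small disc, $u$ varies by a factor at most $e<3$. Thus Lemma 6 applies with $a=6$ and $b=T/3$. With (3), it gives
$$(T/3-6)^2\le81\,kWAT.$$
Hence $T\le Ch^2\chi W$. As $\alpha$ and $p$ were arbitrary, (2) yields
$$M_0:=\max_{B_0}M\le Ch^2\chi^2/\epsilon.\qquad∎\tag{4}$$

## 4. The cusps

Fix a cusp, normalized as $z\sim z+1$, with monodromy $\phi$. We use the following standard description of the degeneration [Im, DM, Wo3].

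For some $N$, the family extends to a family of stable curves over the disc with coordinate $s=e^{2\pi iz/N}$. Its central fibre is the *stable limit*. The vanishing curves form a $\phi$-invariant multicurve $\sigma$. Near the node corresponding to $\alpha\in\sigma$, the family has equation $\xi\xi'=s^{r_\alpha}$ with $r_\alpha\ge1$. Up to the sign convention for Dehn twists, $\phi^N=\prod T_\alpha^{r_\alpha}$. In particular, $\sigma\neq\emptyset$ exactly when $\phi$ has infinite order.

Put $c_\alpha=r_\alpha/N$. As $y\to\infty$, uniformly in $x$:

- the plumbing annulus about $\alpha\in\sigma$ has modulus $c_\alpha y+O(1)$, and $u_\alpha/y\to c_\alpha$;
- $M':=\max_{\beta\notin\sigma}u_\beta$ stays bounded.

We need no uniformity in $F$ in these statements.

Assume now that $\sigma\ne\emptyset$. By (1), $u_\alpha/y$ is non-increasing on vertical lines. Therefore
$$u_\alpha\ge c_\alpha y\quad\text{on all of }\mathbb H\qquad(\alpha\in\sigma).\tag{5}$$
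We also have
$$c_\alpha\ge(84h)^{-2}.\tag{6}$$

Bounds of this kind for fractional Dehn twist coefficients are known; see [LT]. To prove (6), represent $\phi$ by a map that permutes annuli about the curves of $\sigma$ and is periodic on their complement. If a complementary piece $P$ has an orbit of size $j$, then $j\operatorname{area}(P)\le4\pi(h-1)$, where area means $2\pi$ times the absolute Euler characteristic. By Hurwitz's bound, the first return map to $P$ has order at most $21\operatorname{area}(P)/\pi$. So some power of exponent at most $84h$ is the identity on $P$.

Consequently some power of exponent $\nu\le(84h)^2$ is the identity on both sides of the annulus about $\alpha$. It is an integral twist on that annulus. Comparing its $N$th power with $(\phi^N)^\nu$ shows that $\nu c_\alpha$ is a positive integer. This proves (6).

**Lemma 7.** Put $\kappa=\max_{\alpha\in\sigma}c_\alpha$ and $E(y)=2M_0+5C_0\log2y$. For $y\ge\frac12$,
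$$\kappa y\le M\le\kappa y+E(y),\qquad M'\le E(y).$$

*Proof.* The lower bound follows from (5).

Write $\mathrm{Av}$ for the mean over the hyperbolic circle of radius $1$ about a point. Applying Lemma 5 to a curve realizing $M$ at the centre gives $M\le\mathrm{Av}\,M+C_0$. Since $\Delta y=0$ and $\Delta\log y=-1$,
$$\mathrm{Av}\,y=y,\qquad \mathrm{Av}\log y=\log y-2\log\cosh\tfrac12<\log y-\tfrac15.$$
For $\kappa'>\kappa$, the function $V=M-\kappa'y-5C_0\log2y$ therefore satisfies $V<\mathrm{Av}\,V$.

This function is $1$-periodic and tends to $-\infty$ as $y\to\infty$. Its maximum on $\{y\ge\frac12\}$ must therefore be attained at a height $y<e/2$. There $V\le M\le2M_0$, by (1). Letting $\kappa'\downarrow\kappa$ gives the bound on $M$. The same argument applies to $M'$, with $0$ in place of $\kappa$. ∎

**Proof of Theorem 2.** By (4) and (6), we can fix $C_*$ so that, for $y\ge\frac12$,
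$$\kappa y\le M\le\kappa y\,(1+\delta(y)/4),\qquad 1/y\le\delta(y)/4.\tag{7}$$

Let $p,q$ have heights $y_p,y_q$, with $y\le y_p\le y_q$. Then
$$d_B(p,q)\le\log\frac{y_q}{y_p}+\frac1{2y}\le\log\frac{y_q}{y_p}+\log\Big(1+\frac1y\Big).$$
On the other hand, (1) and (7) give
$$2d_{\mathcal M}(F(p),F(q))\ge\log\frac{y_q}{y_p}-\log(1+\delta(y)/4).$$
Since $1/y\le\min(2,\delta/4)$, we have $(1+1/y)(1+\delta/4)\le1+\delta$. This proves the distance estimate. Taking $y=\frac12$ gives $K_0$.

For the derivative, choose $\alpha$ with $c_\alpha=\kappa$ and put $u=u_\alpha$. Let $H$ be the function of Lemma 5 touching $u$ at a point $z$. By (5), $H-\kappa y$ is a non-negative harmonic function on $\mathbb H$. Harnack's inequality gives
$$|\nabla(H-\kappa y)|\le H-\kappa y.$$
At $z$ we have $H=u$ and $\nabla H=\nabla u$. Since $|\nabla y|=y$, it follows that $|\nabla u|\ge2\kappa y-u$ at $z$. By (1) and (7),
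$$\|dF\|\ge\frac{2\kappa y}{u}-1\ge1-\delta(y).\qquad∎$$

## 5. Proof of Theorem 3

Let $\theta(p)=d_B(p,B_0)$. Outside the core, this is the logarithm of the height.

### Part (a)

If $p,q$ lie in one cusp region, apply Theorem 2. Otherwise every path from $p$ to $q$ meets $B_0$. Apply Theorem 2 to the part of the path before its first visit to $B_0$, and to the part after its last visit. This gives
$$d_F(p,q)\ge\tfrac12(\theta(p)+\theta(q))-2K_0.$$
Also
$$d_B(p,q)\le\theta(p)+\theta(q)+\operatorname{diam}B_0.\tag{8}$$
Now (2) proves (a).

### Part (c)

We have $M\le M_0e^\theta$ everywhere. Outside the core, $M\ge(84h)^{-2}e^\theta$. On the core, $M$ is bounded below by the area estimate $\operatorname{sys}X\le2\log(4h-2)$ for $X\in\mathcal M_h$. Hence $|\log M-\theta|\le C\log Q$ on $B$.

Put $s=\theta(p)\le t=\theta(q)$ and $\rho=2d_{\mathcal M}(F(p),F(q))$. By (1),
$$\rho\ge t-s-C\log Q.\tag{9}$$

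Suppose the stable limits have distinct types. By Theorem 2, we may assume that $p,q$ do not lie in one cusp region. We claim that
$$\rho\ge s-\log(1+t)-C\log Q.\tag{10}$$
This is trivial if $s=0$. If $s>0$, an extremal map between the two fibres cannot match their vanishing multicurves. So some curve is vanishing in one fibre and not in the other. By (5), (6) and Lemma 7, its value of $\pi/\ell$ is at least $(84h)^{-2}e^s$ in the former and at most $E(e^t)$ in the latter. This gives (10).

Adding (9) to twice (10) yields
$$3\rho\ge s+t-2\log(1+t)-C\log Q\ge\tfrac34(s+t)-C\log Q.$$
With (8) and (2), this shows that $F$ is a $(4,K_1)$-quasi-isometric embedding.

Conversely, suppose two cusps have stable limits of the same type. Take a point of height $y$ in each. Their distance in $B$ is at least $2\log y$.

Each of the two fibres is a union of plumbing annuli and a part converging to the stable limit with neighbourhoods of the nodes removed. The moduli of corresponding annuli have bounded ratio. So a fixed diffeomorphism between the limiting parts extends across the annuli, by a linear stretch and a bounded twist, with dilatation bounded as $y\to\infty$. The two fibres stay at bounded distance in $\mathcal M_h$, so $F$ is not a quasi-isometric embedding.

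### Part (b)

**Lemma 8.** Every point of $B$ is within distance $1$ of a point where $\|dF\|\ge e^{-\Lambda}$, with $\Lambda=C(\chi^2/\epsilon+\log h)$.

*Proof.* In a cusp, take $u=u_\alpha$ with $c_\alpha=\kappa$. Its mean $\bar u(y)$ over a horizontal period is concave, because $u$ is superharmonic. Since $\bar u\ge\kappa y$, we have $\bar u'\ge\kappa$. So every horocycle of height $y\ge1$ contains a point with
$$\|dF\|\ge\frac{y\,\partial_yu}{u}\ge\frac{\kappa y}{M}\ge\frac1{1+Q}.\tag{11}$$
This deals with points outside the core.

For the core we use the Weil–Petersson norm, that is, the $L^2$ norm of harmonic Beltrami differentials. Define a function on $B$ by
$$w=\log\frac{2y\,\|\tilde F'\|_{WP}}{\sqrt{4\pi(h-1)}}.$$
Cauchy–Schwarz gives $\|\xi\|_{WP}\le\sqrt{4\pi(h-1)}\,\|\xi\|_{\mathcal T}$ for tangent vectors $\xi$ [Mc1, §2]. The mean value inequality on embedded discs gives $\|\xi\|_{\mathcal T}\le C\max(1,1/\operatorname{sys})\|\xi\|_{WP}$. Hence $w\le0$ and
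$$e^w\le\|dF\|\le C\sqrt h\,\max(1,M)\,e^w.\tag{12}$$

The Weil–Petersson metric is Kähler with negative holomorphic sectional curvature [Ah1]. Therefore $w-\log y$ is subharmonic on $\mathbb H$. In particular, $\Delta w\ge-1$ away from the isolated zeros of $\tilde F'$.

There is a point $p\in B_0$ with $w(p)\ge-C\log Q$. If $n>0$, this follows from (11) at height $1$, (12) and (4). If $n=0$, the Weil–Petersson area of $F$ is a universal positive multiple of the self-intersection number of the relative canonical class of the family [Wo2]. That number is thus a positive integer. So $\int_Be^{2w}dA\ge c/h$, which again provides $p$.

Fix $q\in B_0$. Let $a$ be the maximum of $w$ on the closed unit ball about $q$, and put $b=w(p)-1$. We must bound $|a|$, and may assume $a<b$.

Put $\psi=(w-a)_+$, so that $0\le\psi\le|a|$. Testing $\Delta w\ge-1$ against $\eta_R^2\psi$ gives
$$\tfrac12\int\eta_R^2|\nabla\psi|^2\,dA\le2\pi\chi|a|+2a^2\int|\nabla\eta_R|^2\,dA.$$
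Letting $R\to\infty$, we get $\int_{\{w>a\}}|\nabla w|^2dA\le4\pi\chi|a|$.

On a small disc containing $q$ we have $w\le a$. On the boundary of a small disc containing $p$, the maximum of $w$ is at least $b$, by the maximum principle for $w-\log y$. So Lemma 6 applies on $B$ with $k=1$:
$$(b-a)^2\le36\pi W\chi|a|.$$
Hence $|a|\le2|b|+CW\chi\le\Lambda$. Now use (12). ∎

To prove (b), let $\gamma$ be a path in $\mathbb H$ from a point $z_0$ to the circle of radius $1$ about $z_0$. Let $S$ be its $F$-length. We show that $S\ge e^{-C\Lambda}$, and may assume $S\le1$.

Choose $z_1$ within distance $1$ of $z_0$ as in Lemma 8. The Bers embedding centred at $\tilde F(z_1)$ has image containing the ball of radius $\frac12$ and contained in the ball of radius $\frac32$ [Mc1, §2]. Composing it with a linear functional given by Hahn–Banach produces a holomorphic map $\varphi:\mathcal T_h\to\mathbb D$ with
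$$|(\varphi\circ\tilde F)'(z_1)|\ge\tfrac13\|\tilde F'(z_1)\|_{\mathcal T}.$$

Put $\Phi=\varphi\circ\tilde F-\varphi(\tilde F(z_0))$. Then $|\Phi|\le2$ on $\mathbb H$. Since $\varphi$ contracts Kobayashi metrics, $|\Phi|\le S$ on $\gamma$.

By Beurling's projection theorem, the harmonic measure of $\gamma$ in $\mathbb H\setminus\gamma$ is at least an absolute constant $\nu>0$ on $D(z_0,2)\setminus\gamma$. The two-constants theorem then gives $|\Phi|\le2S^\nu$ on $D(z_0,2)$; see [Ah2, Ch. 3] for both theorems. Cauchy's estimate at $z_1$ yields $e^{-\Lambda}\le CS^\nu$, as required.

Every path from $z$ to $z'$ contains $\lfloor d_{\mathbb H}(z,z')\rfloor$ successive subpaths of this kind. This proves (b) and completes Theorem 3. ∎

### Fundamental polygons

Let $P$ be a convex fundamental polygon for $B$ with exactly $n$ ideal vertices. Let $H_i$ be the horoball of height greater than $1$ at the $i$th ideal vertex, and $\sigma_i$ the vanishing multicurve there. Put $P_0=P\setminus\bigcup H_i$.

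When the $\sigma_i$ are non-empty and cross pairwise, Zhang [Zh, Theorem B and §3.4] shows that $\tilde F|_P$ is a quasi-isometric embedding with multiplicative constant $2$.

**Corollary 9.** Suppose all $\sigma_i$ are non-empty, and put $K_2=\operatorname{diam}P_0+C\log Q$. If they cross pairwise, $\tilde F|_P$ is a $(1,K_2)$-quasi-isometric embedding. If they are merely pairwise distinct, it is a $(4,K_2)$-quasi-isometric embedding.

*Proof.* In the coordinate at each ideal vertex, convexity puts $P$ in a vertical strip of width $1$. So a point of $P\cap H_i$ of height $y$ is within $\log y+1$ of $P_0$. Also $\theta\le\operatorname{diam}P_0$ on $P_0$. Thus (9) handles pairs of points in a single $H_i$, and pairs with at least one point in $P_0$.

Let $z\in H_i$ and $z'\in H_j$, with $i\ne j$, have heights $y,y'$. Then
$$d_{\mathbb H}(z,z')\le\log(yy')+\operatorname{diam}P_0+2.$$
If $\sigma_i\ne\sigma_j$, the proof of (10) applies in $\mathcal T_h$. This gives the second assertion.

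Suppose that $\alpha\in\sigma_i$ crosses $\beta\in\sigma_j$. Extremal lengths also change by a factor at most $e^{2d_{\mathcal T}}$. So the argument for (5), applied to the plumbing annuli, gives $\operatorname{Ext}_z(\alpha)\le1/(c_\alpha y)$ and $\operatorname{Ext}_{z'}(\beta)\le1/(c_\beta y')$. Crossing curves satisfy $\operatorname{Ext}(\alpha)\operatorname{Ext}(\beta)\ge1$. Hence
$$e^{2d_{\mathcal T}(\tilde F(z),\tilde F(z'))}\ge\frac{\operatorname{Ext}_{z'}(\alpha)}{\operatorname{Ext}_z(\alpha)}\ge c_\alpha c_\beta\,yy'.$$
Now (6) gives the first assertion. ∎

## 6. Proof of Theorem 4

### A family over the thrice-punctured sphere

In this section put $N=2h-1$. Let $G:\mathbb C\setminus\{0,1\}\to\mathcal M_h$ classify the curves
$$v^2=x(x-1)(x^N-t).$$
As $t$ tends to $0$, $1$ or $\infty$, exactly two of the $2h+2$ branch points are separated from the others by an annulus of modulus tending to infinity. This annulus lifts to an essential annulus of the same modulus. So all three peripheral monodromies have infinite order.

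For $0<|t|<1$, put $\tau=-\log|t|$. The annulus $|t|^{1/N}<|x|<1$ gives
$$\operatorname{sys}G(t)\le2\pi^2N/\tau.\tag{13}$$
Along a radius of the punctured unit disc,
$$\Big\|\frac{dG}{d\tau}\Big\|_{\mathcal T}\le\min\Big\{\frac1{2\tau},\ \frac1{4\tau}+\frac1{4N}\Big\}.\tag{14}$$

The first bound in (14) is the Schwarz lemma. For the second, rescale $x$ so that the branch points are $0$, $\infty$, the $N$th roots of unity, and one moving point $x_0=t^{-1/N}$. Consider the open half-plane containing $x_0$ and tangent to the unit circle at $x_0/|x_0|$. It contains no other branch point. Map it conformally to the unit disc, sending $x_0$ to $0$. The velocity of $x_0$ becomes a vector $\xi$ with
$$|\xi|=\frac1{2N(1-e^{-\tau/N})}\le\frac1{2\tau}+\frac1{2N}.$$
The vector field $(1-|\zeta|)\xi\,\partial_\zeta$ on the disc, extended by zero, realizes this motion. Its $\bar\partial$-derivative has norm $|\xi|/2$. Lifting this Beltrami differential to the double cover proves (14).

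### A systole estimate for the bases

Let $L\ge10$, $a_k=e^{-kL}$ and $Z=\{0,a_1,\dots,a_m\}$. Let $R\subset\{\frac12\le|z|\le2\}$ be a $2$-bi-Lipschitz image of the set of $d$th roots of unity, where $d\ge3$.

**Lemma 10.** An annulus in $\mathbb C\setminus(Z\cup R)$ with at least two points of $Z\cup R\cup\{\infty\}$ on each side has modulus at most $CL$.

*Proof.* Let $I$ be the set of these points on the bounded side, and put $J=(Z\cup R)\setminus I\neq\emptyset$. We claim that $\operatorname{dist}(I,J)\le Ce^L\operatorname{diam}I$.

- If $I\subset Z$ has largest element $a_k$, its diameter is at least $a_k/2$, and the distance is at most $3e^La_k$.
- If $I\subsetneq R$, its diameter is at least $c/d$, and the distance is at most $C/d$.
- Otherwise its diameter is at least $\frac14$, and the distance is at most $4$.

So the annulus separates some pair $\{z_1,z_2\}$ from some pair $\{z_3,\infty\}$, with $|z_3-z_1|\le Ce^L|z_2-z_1|$. Teichmüller's modulus theorem [Ah2, Ch. 4] bounds its modulus by $\frac1{2\pi}\log\big(16(1+Ce^L)\big)$. ∎

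A primitive closed geodesic of length $\ell\le1$ is simple, and its half-collars have modulus at least $c/\ell$. In both examples below, Lemma 10 will therefore give $\operatorname{sys}B\ge c_1/L$ for an absolute $c_1>0$. We take $L=c_1/\epsilon$, with $\epsilon\le\epsilon_0$ and $\epsilon_0$ sufficiently small.

### Part (a)

Write $n=2m+j+2$ with $m\ge2$ and $j\in\{1,2\}$. Then $\chi\le3m$. Put
$$f(z)=z^j\prod_{k=1}^m(z-a_k),\qquad d=m+j,\qquad R=f^{-1}(1).$$
Clearly $R\subset\{\frac12\le|z|\le2\}$. On $|z|\ge\frac14$ we have $f=f_1^{\,d}$, where
$$f_1(z)=z\exp\Big(\frac1d\sum_k\log(1-a_k/z)\Big),\qquad|f_1(z)-z|\le10^{-3}.$$
By Cauchy's estimate and Rouché's theorem, $f_1$ maps $R$ onto the $d$th roots of unity by a $2$-bi-Lipschitz bijection.

Let $B=\mathbb C\setminus(Z\cup R)$ and $F=G\circ f$. The surface $B$ has type $(0,n)$, and Lemma 10 gives $\operatorname{sys}B\ge\epsilon$. Since $f:B\to\mathbb C\setminus\{0,1\}$ is proper, all peripheral monodromies have infinite order.

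We use Hempel's estimate [He]: the hyperbolic density of $\mathbb C\setminus\{0,a\}$ is at least
$$\frac1{|z|\,\big(5+\big|\log|z/a|\big|\big)}.\tag{15}$$

*The cusp constant.* Let $U$ be the cusp region at $a_m$, and put $p_s=a_m(1+e^{-s})$ for $s\ge4$. The punctured disc $0<|z-a_m|<a_m$ lies in $B$. The Schwarz lemma, applied to its lift to $\mathbb H/(z\sim z+1)$, shows that $p_s$ has height at least $s/2\pi$. So $p_s\in U$. Applying (15) to $\mathbb C\setminus\{a_m,0\}$, with origin at $a_m$, gives
$$d_B(p_4,p_s)\ge\log\frac{s+5}9.$$

The point $f(p_s)$ moves along a radius of the unit disc. Put $\tau(s)=-\log|f(p_s)|$. The product formula for $f$ shows that $\tau$ is increasing, that $\tau(s)/s\to1$, and that
$$\tau(4)\ge\sum_{k\le m}kL\ge m^2L/2.$$
The first bound in (14) gives $d_F(p_4,p_s)\le\frac12\log(\tau(s)/\tau(4))$. Hence
$$\liminf_{s\to\infty}\big(\tfrac12d_B-d_F\big)(p_4,p_s)\ge\tfrac12\log\tau(4)-C\ge\log\chi+\tfrac12\log(1/\epsilon)-C.$$

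Alternatively, integrate (14) over $[1,\tau(s)]$, using the second bound on $[1,N]$. For large $s$ this gives
$$d_F(p_4,p_s)\le\tfrac12\log\tau(s)-\tfrac14\log N+\tfrac14.$$
So the same lower limit is at least $\frac14\log h-C$.

*The global constant.* A path from $-a_m$ to $-a_1$ crosses each of the $m-1$ annuli $a_{k+1}<|z|<a_k$. Apply (15) with $a=a_{k+1}$ on the inner half of each annulus, and with $a=a_k$ on the outer half. This gives
$$\tfrac12d_B(-a_m,-a_1)\ge(m-1)\log(1+L/10).$$
On the segment between these points, $f$ moves radially and monotonically, with $dL/2\le\tau\le dmL$. So (14) gives $d_F(-a_m,-a_1)\le\frac12\log2m$. The difference is at least $c\chi\log(1/\epsilon)$. Together with the bound $\frac14\log h-C$, this proves the second inequality in (a).

*The fibre systole.* The circle $|z|=2a_m$ is essential and non-peripheral, so it meets $B_0$. On this circle, $|f|\le\prod_k3a_k$, and hence $\tau\ge m^2L/2$. By (13), the fibres there have systole at most $Ch\epsilon/\chi^2$.

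### Part (b)

Put $m=2g+1$, and let $R$ be the set of $2m$th roots of unity. Let $B$ be the part of the smooth affine curve
$$v^2=z\prod_{k=1}^m(z-a_k)$$
lying over $\mathbb C\setminus R$. It has type $(g,8g+6)$, and $\chi\le5m$. Put $f=(z^m+1)/2$ and $F=G\circ f$. Again $f:B\to\mathbb C\setminus\{0,1\}$ is proper, so all peripheral monodromies have infinite order.

To bound the systole, take an open half-collar of a primitive closed geodesic of length $\ell\le1$. The involution $v\mapsto-v$ is an isometry, and collars of such geodesics are equal or disjoint. So the involution either moves the half-collar off itself or acts on it by a rotation.

The half-collar therefore covers an annulus in $\mathbb C\setminus(Z\cup R)$ of modulus at least $c/\ell$. Each side of this annulus contains at least two points of $Z\cup R\cup\{\infty\}$, since otherwise the geodesic would be trivial or peripheral. Lemma 10 gives $\operatorname{sys}B\ge\epsilon$.

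The preimage of $[0,a_m]$ is a non-separating closed curve in $B$. The corresponding element of $\Gamma$ has translation length at least $\epsilon$. Under $f$, this curve traverses the segment $[\frac12,\frac12+\frac12a_m^m]$ twice. By the Schwarz lemma, its $F$-length is at most $Ce^{-m^2L}$.

Apply an inequality $d_{\tilde F}\ge d_{\mathbb H}/\lambda-K$ to high powers of this element. It gives $\lambda\ge c\,\epsilon\,e^{m^2L}$, and hence $\log\lambda\ge c\chi^2/\epsilon$. ∎
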